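\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thr}{Theorem}[section]
\newtheorem{prp}[thr]{Proposition}
\newtheorem{lmm}[thr]{Lemma}
\newtheorem{crl}[thr]{Corollary}
\theoremstyle{definition}
\newtheorem{rmr}[thr]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\VV}{\mathbb V}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\fM}{\mathfrak M}
\newcommand{\om}{\omega}
\newcommand{\ka}{\kappa}
\newcommand{\ang}[1]{\langle #1\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\cone}{cone}

\begin{document}

\title[Abel--Jacobi fibers of cubic threefolds]
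{Torelli theorem and stable cohomology for Abel--Jacobi fibers
of cubic threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Moduli spaces of stable objects in the Kuznetsov component of a smooth
cubic threefold are fibered in Fano varieties over its intermediate
Jacobian. We prove that the third cohomology of a general fiber is that
of the cubic, as a polarized integral Hodge structure, and deduce that
the fiber determines the cubic. We also show that the fibers have Picard
rank one and that their cohomology rings stabilize to an explicit free
algebra.
\end{abstract}
\maketitle

\section{Introduction}
Let $Y$ be a smooth cubic threefold over $\CC$, let $J$ be its
intermediate Jacobian and let $\cK\subset D^b(Y)$ be its Kuznetsov
component. For a primitive numerical class $v$, let $M(v)$ be the moduli
space of stable objects of class $v$ in $\cK$, and put $N=-\chi(v,v)$.
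For $N=1$ this space is the Fano surface of lines \cite{BMMS,PY} and for
$N=3$ it is the desingularized theta divisor of $J$ \cite{BBF}. In all
other cases $N\ge7$, and Li, Lin, Pertusi and Zhao \cite{LLPZ} proved that
a general fiber $X$ of the Abel--Jacobi map $M(v)\to J$ is a Fano manifold
of dimension $N-4$. Every cubic threefold thus gives rise to an infinite
series of Fano manifolds. The first of them is a threefold birational to
$Y$, related to the rational quartics studied by Iliev and Markushevich
\cite{IM}.

These manifolds are the counterparts of the moduli spaces of stable
bundles of coprime rank and degree with fixed determinant on a curve. The
latter spaces have Picard rank one by a result of Ramanan \cite{Ram}.
Mumford and Newstead \cite{MN} in rank two, and Narasimhan and Ramanan
\cite{NR} in general, identified their intermediate Jacobian with the
Jacobian of the curve, so that the moduli space determines the curve.
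Atiyah and Bott \cite{AB} showed that their cohomology is generated by
tautological classes, with no relations in low degrees.

Much less is known about $X$. The diagonal argument of Beauville
\cite{Bea2} was used in \cite{LLPZ} to show that the cohomology of the
total space $M(v)$ is tautological and that the image of $H^2(M(v))$ in
$H^2(X)$ has rank one. Whether $X$ itself has Picard rank one is left open
in \cite[Section 1.2]{LLPZ}. The difficulty is that the Jacobian of a curve
acts on bundles by tensor product, while no such action of $J$ is
available here. One has therefore no a priori control of the monodromy on
the cohomology of $X$.

In this paper we prove that this monodromy is trivial in degrees $k\le3$
and in degrees $k\le2\sqrt{N/3}-3$. For every smooth $Y$ and every
primitive $v$ with $N\ge7$, we then obtain
$$\Pic X=\ZZ K_X,\qquad H^3(X,\ZZ)/\mathrm{torsion}\simeq H^3(Y,\ZZ),$$
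where the second isomorphism respects the Hodge structures and, up to a
scalar, the polarizations (Theorem \ref{thr:low} and Proposition
\ref{prp:polar}). Hence $Y$ can be recovered from the abstract variety $X$
(Theorem \ref{thr:torelli}). We also prove that the ring $H^*(X,\QQ)$ is
freely generated by tautological classes in a range of degrees that grows
with $N$ (Theorem \ref{thr:stable}). In particular, the Poincar\'e
polynomials of the manifolds $X$ converge coefficientwise to
$$\frac1{1-t^2}\prod_{i\ge2}\frac{(1+t^{2i-1})^{10}}{(1-t^{2i})^2}
=1+t^2+10t^3+3t^4+20t^5+50t^6+\cdots.$$
Our ranges are not meant to be sharp, and we make no claim about the
cohomology outside them.

The substitute for the action of the Jacobian is the following. Every
$E\in M(v)$, suitably normalized, receives a morphism from the ideal sheaf
of every line $\ell\subset Y$. Passing to the cone relates the fiber over
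$c\in J$ to the fiber over $c-\ell$ in another moduli stack.
Correspondences of this kind were used in \cite{LLPZ} to construct stable
birational equivalences. We bound the codimension of the locus where the
correspondence degenerates, and use weights to show that the low degree
cohomology of the first fiber comes from the second. Moving $c$ and $\ell$
with $c-\ell$ fixed, we find that the monodromy is trivial along general
translates of the Fano surface, and this forces it to be trivial.

Section \ref{sec:prelim} recalls the facts that we need about $\cK$, its
moduli spaces and their tautological classes, and about weights. Section
\ref{sec:ext} describes some families of stable extensions. Section
\ref{sec:pairs} contains the codimension estimate, which is applied to the
monodromy in Section \ref{sec:monodromy}. The Torelli theorem is proved in
Section \ref{sec:torelli} and the stable cohomology is computed in Section
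\ref{sec:stable}. Cohomology has rational coefficients unless others are
indicated.

\section{Preliminaries}\label{sec:prelim}
\subsection{The Kuznetsov component}
The category $\cK$ consists of the objects $E\in D^b(Y)$ with
$\RHom(\cO,E)=\RHom(\cO(1),E)=0$. The functor
$$\mathsf O(E)=\cone\big(R\Gamma(E(1))\otimes\cO\to E(1)\big)$$
is an autoequivalence of $\cK$ with $\mathsf O^3=[2]$, and the Serre functor
is $\mathsf O[1]$, see \cite{Kuz,PY}. Put $\tau=\mathsf O^{-1}[1]$. Then
$\tau^3=[1]$ and Serre duality takes the form
\begin{equation}\label{eq:serre}
\Ext^i(A,B)\simeq\Ext^{2-i}(\tau B,A)^*.
\end{equation}

The stability conditions on $\cK$ constructed in \cite{BLMS} are invariant
under the Serre functor up to the action of
$\widetilde{\mathrm{GL}}{}_2^+(\mathbb R)$ by \cite{PY}, and all stability
conditions with this property lie in one orbit \cite{FP}. As $\tau^3=[1]$,
we can choose one whose slicing satisfies
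$\tau\cP(\phi)=\cP(\phi+\frac13)$ and for which the ideal sheaves $I_\ell$
of lines have phase $0$ and central charge $1$. The classes of $I_\ell$ and
$\tau I_\ell$ form a basis of the numerical Grothendieck group \cite{BMMS}.
The central charge therefore identifies this group with $\ZZ[\om]$, where
$\om=e^{\pi i/3}$, and $\tau$ acts as multiplication by $\om$. Let
$\ang{\cdot,\cdot}$ be the alternating form with $\ang{1,\om}=1$. From
\eqref{eq:serre} and $\chi(I_\ell,I_\ell)=-1$ we get
$$\chi(v,w)=\ang{\om v,w},\qquad \chi(v,v)=-|v|^2.$$
We write $\phi^+(A)$ and $\phi^-(A)$ for the largest and the smallest phase
of the Harder--Narasimhan factors of $A$. By \eqref{eq:serre},
\begin{equation}\label{eq:vanish}
\Ext^i(A,B)=0\quad\text{for }i\ge2,\qquad
\text{if }\phi^+(A)<\phi^-(B)+\tfrac13.
\end{equation}

\subsection{Moduli spaces and the Abel--Jacobi map}
For an interval $I$ of length less than one, the objects of $\cP(I)$ of a
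given class form an algebraic stack of finite type, open in the stack of
all objects without negative self-extensions \cite{BLMNPS}. Fix a line
$\ell_0$ and put $P_0=I_{\ell_0}$. For $E\in\cK$ of class $x+y\om$, define
$$a(E)=c_2\big([E]-x[P_0]-y[\tau P_0]\big)\in
\mathrm{CH}^2(Y)_{\hom}\simeq J.$$
This map is additive in triangles and defines a morphism on the base of any
smooth family of objects. We denote by $F$ the Fano surface of lines.

\begin{thr}\label{thr:known}
Let $v\in\ZZ[\om]$ be primitive and let $N=|v|^2$. Then $M(v)$ is a smooth
irreducible projective variety of dimension $N+1$
\textup{\cite[Theorem 1.4]{LLPZ}}. Moreover,
\begin{enumerate}
\item $M(1)=\{I_\ell\}\simeq F$ \textup{\cite{PY}}, and $a:F\to J$ is an
embedding that identifies $J$ with the Albanese variety of $F$
\textup{\cite{CG}}.
\item If $N=3$, then $a$ is the blow-up of a translate of the theta divisor
in its singular point \textup{\cite{BBF}}.
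\item If $N\ge7$, then $a:M(v)\to J$ is surjective with connected fibers,
and its general fiber is a Fano manifold with primitive canonical class
\textup{\cite[Theorem 1.4]{LLPZ}}.
\end{enumerate}
\end{thr}

The functor $\mathsf O=\tau^2$ changes $a$ only by a translation and $[1]$
changes its sign, so (1) describes $a$ for all six classes with $N=1$. In
each of the three cases the nonempty fibers of $a$ are connected and
\begin{equation}\label{eq:H1}
a_*:H_1(M(v),\ZZ)\to H_1(J,\ZZ)\quad\text{is surjective}
\end{equation}
(for $N=3$ by the Lefschetz theorem for the theta divisor).

\begin{rmr}\label{rmr:normal}
The functor $R\mathcal Hom(-,\cO(-1))$ is an anti-autoequivalence of $\cK$.
It preserves stable objects by the uniqueness result of \cite{FP}, maps
fibers of $a$ to fibers of $a$, and acts on $\ZZ[\om]$ by a reflection.
Using this functor and $\tau$, we can bring any primitive class with
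$N\ge7$ to the form
\begin{equation}\label{eq:v}
v=s\om+r\om^2,\qquad s>r\ge1,\qquad N=s^2+sr+r^2.
\end{equation}
The objects of $M(v)$ are then taken of phase
$\phi\in(\frac13,\frac12)$.
\end{rmr}

\subsection{Tautological classes}\label{subsec:taut}
Let $\cE$ be a family of objects of $\cK$ over a base $T$. For
$\gamma\in H^3(Y)$ and $i\ge2$, define
$$\ka_i(\gamma)=\mathrm{pr}_{T*}\big(\gamma\cdot\ch_i\cE\big)
\in H^{2i-3}(T).$$
By the Riemann--Roch theorem and the definition of $\cK$, the component of
$\ch\cE$ in $H^{\mathrm{even}}(Y)\otimes H^*(T)$ has the form
$$\ch(P_0)\otimes\sum_{i\ge0}p_i+\ch(\tau P_0)\otimes\sum_{i\ge0}q_i,
\qquad p_i,q_i\in H^{2i}(T),$$
where $p_0+q_0\om$ is the class of the objects. Under the identification
$H^1(J,\ZZ)=H^3(Y,\ZZ)$, we have $\ka_2=\pm a^*$.

The form $\chi$ is unimodular, so $M(v)$ carries a universal family for
primitive $v$. If $v$ is as in \eqref{eq:v}, then $p_0=-r\ne0$. The
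\emph{normalized} tautological classes on $M(v)$ are obtained by replacing
$\ch\cE$ with $\ch\cE\cdot e^{-p_1/p_0}$. They satisfy $p_1=0$. The next
lemma is Beauville's argument \cite{Bea2}, as applied in \cite{LLPZ}.

\begin{lmm}\label{lmm:taut}
Let $v$ be as in \eqref{eq:v} and let $X$ be a fiber of $a$. The image of
$H^*(M(v))\to H^*(X)$ is generated by the normalized classes
\begin{equation}\label{eq:gens}
q_1,\qquad p_i,\ q_i\quad(i\ge2),\qquad \ka_i(\gamma)\quad(i\ge3).
\end{equation}
\end{lmm}
\begin{proof}
By \eqref{eq:vanish}, the complex on $M(v)\times M(v)$ with fibers
$\RHom(E,E')$ is represented by a map of vector bundles $V^0\to V^1$ whose
ranks differ by $N$. The map fails to be injective exactly on the diagonal,
which has the expected codimension $N+1$. By the Porteous formula,
$c_{N+1}(V^1-V^0)$ is a positive multiple of the class of the diagonal.
This identity persists if the universal family is twisted by a power $L^m$
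of a line bundle on $M(v)$. Being polynomial in $m$, it holds for rational
$m$ too. The Riemann--Roch theorem now expresses the diagonal through the
normalized classes on the two factors, so these classes generate
$H^*(M(v))$. Finally, $\ka_2=\pm a^*$ vanishes on $X$.
\end{proof}

Since $\ka_2$ vanishes on $X$, the restriction of $\ka_3$ to $X$ depends
neither on the universal family nor on the normalization.

\subsection{Weights}
We will use the following consequences of mixed Hodge theory \cite{Del}.
\begin{enumerate}
\item[(W1)] If $\mathfrak U$ is open in a smooth stack $\mathfrak X$ of
finite type with affine stabilizers, then
$W_kH^k(\mathfrak X)\to W_kH^k(\mathfrak U)$ is surjective.
\item[(W2)] Let $B$ be closed in a smooth projective variety $Z$, with
components $B_i$ of codimension $c_i$ and desingularizations
$\widetilde B_i$. The kernel of $H^k(Z)\to H^k(Z\setminus B)$ is the sum of
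the Gysin images of the groups $H^{k-2c_i}(\widetilde B_i)$.
\item[(W3)] For a morphism of smooth projective varieties, every monodromy
invariant class on a general fiber extends to the total space.
\end{enumerate}
To get (W1) for stacks, stratify the complement by smooth quotient stacks.
Their cohomology in a given degree $j$ is that of a smooth algebraic space,
so it has weights at least $j$, and the Gysin sequences apply as usual.

\section{Extensions of stable objects}\label{sec:ext}
For $v=s\om+r\om^2$ with $s,r\ge0$, put $n(v)=s+r$. If $v$ is primitive and
$s,r\ge1$, there is a unique decomposition
$$v=v_1+v_2,\qquad v_i=s_i\om+r_i\om^2,\qquad s_i,r_i\ge0,\qquad
\ang{v_1,v_2}=s_1r_2-s_2r_1=1.$$
We call it the Farey decomposition of $v$. The first part of the following
lemma is contained in \cite[Section 2.2]{LLPZ}.

\begin{lmm}\label{lmm:farey}
Let $E_i\in M(v_i)$ have phases in $[\frac13,\frac23]$.
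\begin{enumerate}
\item In any nonsplit triangle $E_1\to E\to E_2$, the object $E$ is stable.
\item If $n(v)\ge3$, then $\RHom(E_2,E_1)$ is concentrated in degree one
and has dimension $e\ge n(v)-1$.
\end{enumerate}
\end{lmm}
\begin{proof}
1) As $v$ is primitive, it is enough to prove semistability. The classes
of the Harder--Narasimhan factors of $E$ lie in the cone spanned by the
basis $v_1,v_2$. If $E$ is unstable, its first factor is therefore a stable
object of class $v_2$. It has no nonzero map to $E_1$, so it maps
isomorphically to $E_2$ and splits the triangle.

2) We have $0<\phi(E_2)-\phi(E_1)<\frac13$, so the first claim follows from
\eqref{eq:vanish}. As $s_1,r_2\ge1$, we get
$e=-\chi(v_2,v_1)=s_1s_2+r_2(s_1+r_1)\ge n(v)-1$.
\end{proof}

\begin{lmm}\label{lmm:lines}
Let $P=I_\ell$. Then $\dim\Ext^1(\tau P,P)=2$. The pairs $(L,\CC h)$, where
$L\in M(\om)$ and $0\ne h\in\Hom(P,L)$, form a family of dimension one.
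\end{lmm}
\begin{proof}
We have $\chi(\tau P,P)=-1$ and $\Ext^2(\tau P,P)=\CC$ by \eqref{eq:serre}.
The groups $\Ext^i(\tau P,P)$ with $i\le0$ or $i\ge3$ vanish by comparison
of phases. This gives the first claim. For the second, write $L=\tau I_m$
for a line $m$. Since $I_m\in\cK$ and $\RHom(\cO_\ell(1),\cO)=0$, we have
$$\Hom(P,L)=\Ext^1(\mathsf OI_\ell,I_m)=\Ext^1(I_\ell(1),I_m)
=\Ext^1(\cO_\ell(1),\cO_m).$$
This space is zero if the lines are disjoint and is one-dimensional if they
meet in a point. For $m=\ell$ it equals $H^0(N_{\ell/Y}(-1))$, which has
dimension at most one. The lines meeting $\ell$ form a curve.
\end{proof}

\section{Morphisms from the ideal sheaf of a line}\label{sec:pairs}
In Sections \ref{sec:pairs}--\ref{sec:torelli}, the class $v$ is as in
\eqref{eq:v} and $M=M(v)$. Recall that the objects of $M$ have phase
$\phi\in(\frac13,\frac12)$.

Let $T\in\cP[0,\frac13]$. For $E\in M$, the complex $\RHom(T,E)$ lives in
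degrees $0$ and $1$ by \eqref{eq:vanish}. Represent it by a map of vector
bundles $V^0\to V^1$ on $M$. The zero scheme of $\cO(-1)\to V^1$ in
$\PP(V^0)$ is a projective scheme
$$H(T)=\{(E,\CC g)\mid E\in M,\ 0\ne g\in\Hom(T,E)\}.$$
We call a point of $H(T)$ \emph{regular} if
$\cone(g)\in\cP[\phi,\phi+\frac13)$.

\begin{lmm}\label{lmm:regular}
At a regular point, the section defining $H(T)$ is transverse to zero. In
particular, $H(T)$ is smooth of dimension $N+\chi(T,v)$ there.
\end{lmm}
\begin{proof}
It suffices to show that the map $\Ext^1(E,E)\to\Ext^1(T,E)$ given by
composition with $g$ is surjective. Its cokernel embeds into
$\Ext^2(\cone(g),E)$, which is zero by \eqref{eq:vanish}.
\end{proof}

\begin{lmm}\label{lmm:irregular}
Let $T\in\cP[0,\frac13]$ and $(E,\CC g)\in H(T)$.
\begin{enumerate}
\item If $T$ has class $1$ or $\om$, then the point is regular.
\item If $T$ has class $1+\om$ and $\phi^+(\cone(g))<\frac43$, then either
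the point is regular or $g$ factors through an object $L\in M(\om)$.
\end{enumerate}
\end{lmm}
\begin{proof}
The object $C=\cone(g)$ lies in $\cP[\phi,\frac43]$. Consider the triangle
$$C_+\to C\to C_-,\qquad C_+\in\cP[\phi+\tfrac13,\tfrac43],\quad
C_-\in\cP[\phi,\phi+\tfrac13),$$
and assume that $C_+\ne0$. Let $T'=\cone(E\to C_-)[-1]$. The octahedral
axiom gives a factorization $T\to T'\to E$ of $g$ and triangles
$$T\to T'\to C_+,\qquad C_-[-1]\to T'\to E.$$
They show that $0\ne T'\in\cP[0,\phi]$. Thus the class of $T$ is the sum of
the classes of the nonzero objects $T'$ and $C_+[-1]$, and both of them lie
in $\cP(-\frac13,\frac23)$.

The integral linear form $\lambda(x+y\om)=x+y$ is positive on the stable
objects with phases in $(-\frac13,\frac23)$. Hence $\lambda(T)\ge2$, which
proves (1). In case (2), both $T'$ and $C_+[-1]$ have $\lambda=1$ and are
therefore stable. The only classes with $\lambda=1$ and phase in
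$[0,\frac12)$ are $1$ and $\om$. If $T'$ had class $1$, then $C_+[-1]$
would have class $\om$ and $C_+$ would have phase $\frac43$, contrary to
the assumption. So $T'\in M(\om)$.
\end{proof}

Let $P=I_\ell$. We have $\chi(P,v)=r$ and $\chi(\tau P,v)=-s$. By the two
lemmas, $H(P)$ is smooth of pure dimension $N+r$. It surjects onto $M$
because $r>0$. Define the closed subset
$$B(P)=\{(E,\CC f)\in H(P)\mid \Hom(\tau P,\cone(f))\ne0\}.$$

\begin{prp}\label{prp:codim}
The codimension of $B(P)$ in $H(P)$ is at least $s-1$.
\end{prp}
\begin{proof}
Let $(E,\CC f)\in B(P)$, put $E'=\cone(f)$ and choose $0\ne h:\tau P\to E'$.
The composition of $h$ with $E'\to P[1]$ defines a triangle
$$P\xrightarrow{\ \iota\ }T\to\tau P.$$
By Lemma \ref{lmm:lines}, the possible pairs $(T,\iota)$ are parametrized
by $\PP^1\sqcup\mathrm{pt}$, where the extra point corresponds to the split
triangle. By the octahedral axiom, there is a morphism $g:T\to E$ with
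$g\iota=f$ and $\cone(g)\simeq\cone(h)$. The object $E'$ lies in the heart
$\cP[\frac13,\frac43)$, and $\tau P$ is a simple object of this heart. So
$\cone(h)$ lies in the heart too, and Lemma \ref{lmm:irregular} leaves two
cases.

(a) The point $(E,\CC g)\in H(T)$ is regular. For a fixed $T$, such points
form a family of dimension $N+r-s$. This case contributes at most
$N+r-s+1$ to the dimension of $B(P)$.

(b) The morphism $f$ factors as $P\to L\to E$ with $L\in M(\om)$. The first
arrow moves in a family of dimension one by Lemma \ref{lmm:lines}, and
$\dim H(L)\le N-s$. This case contributes at most $N-s+1$.
\end{proof}

For the smallest class the set $B(P)$ may be a divisor, and we need more
information about it.

\begin{lmm}\label{lmm:seven}
Let $(s,r)=(2,1)$. For general $c\in J$, every two-dimensional component of
the fiber of $B(P)\to M\to J$ over $c$ is unirational.
\end{lmm}
\begin{proof}
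Here $N=7$. The points of type (b) above form a set of dimension at most
$6$, which meets a general fiber in dimension at most one. For a point of
type (a), the object $C=\cone(g)\in\cP[\phi,\phi+\frac13)$ has class
$2\om^2$. If it were unstable, comparison of imaginary parts would show
that it has two Harder--Narasimhan factors, of classes $\om^2\pm j$ with
$j\ge1$. This is impossible, as $\om^2+j$ has phase at most $\frac13$.

So $C$ is semistable, and $a(C)=c-a(P)-a(\tau P)$ is a general point of
$J$. The strictly semistable objects of class $2\om^2$ have two factors in
the surface $M(\om^2)$, so they do not dominate $J$. The stable ones form a
family of dimension $5$. Hence there are finitely many possibilities for
$C$.

For each of them, the pairs $(T,\CC\eta)$ with $0\ne\eta\in\Ext^1(C,T)$
form the projectivization of a coherent sheaf on $\PP^1\sqcup\mathrm{pt}$.
All its irreducible components are rational. Consider the open subset where
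the extension $E$ defined by $\eta$ is stable and the composition
$f:P\to T\to E$ is nonzero. In the triangle $\tau P\to\cone(f)\to C$ the
first arrow is nonzero, since $\tau P[1]$ is not a summand of $C$. So this
open subset maps to the fiber of $B(P)$ over $c$, and the images contain
all points of type (a).
\end{proof}

Let $\fM'$ be the stack of objects of class $v-1$ in
$\cP(\frac13,\frac23]$. It is smooth by \eqref{eq:vanish}, and it does not
depend on $P$.

\begin{prp}\label{prp:bundle}
The map $(E,\CC f)\mapsto\cone(f)$ identifies $H(P)\setminus B(P)$ with an
open substack of a vector bundle over an open substack of $\fM'$.
\end{prp}
\begin{proof}
The object $E'=\cone(f)$ lies in $\cP[\phi,1]$. Suppose that its first
Harder--Narasimhan factor $A$ has phase greater than $\frac23$. Then
$\chi(\tau P,A)=\ang{\om^2,[A]}>0$, while $\RHom(\tau P,A)$ lives in
degrees $0$ and $1$. So $\Hom(\tau P,A)\ne0$. This space embeds into
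$\Hom(\tau P,E')$, as $(E'/A)[-1]$ has negative phases. It follows that
$E'\in\fM'$ outside $B(P)$.

On the open substack of $\fM'$ given by $\Hom(\tau P,E')=0$, the complex
$\RHom(E',P)$ is concentrated in degree one, by \eqref{eq:serre} and
comparison of phases. The stack of triangles $P\to E\to E'$ is therefore a
vector bundle over it. The conditions that $E$ is stable and that $P\to E$
is nonzero are open. They define $H(P)\setminus B(P)$, because $H(P)$
represents the stack of pairs $(E,f)$ with $E$ stable and $f\ne0$.
\end{proof}

\section{Monodromy of the Abel--Jacobi map}\label{sec:monodromy}
We regard $F$ as the space of sheaves $P=I_\ell$, embedded into $J$ by $a$.

\begin{lmm}\label{lmm:translate}
Let $\VV$ be a local system on a dense open subset $J^\circ\subset J$. If
$\VV$ is trivial on $(d+F)\cap J^\circ$ for general $d\in J$, then $\VV$ is
trivial.
\end{lmm}
\begin{proof}
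The morphism
$$\mu:F\times J^\circ\to J,\qquad (P,c)\mapsto c-a(P),$$
is smooth, and its fibers $(d+F)\cap J^\circ$ are connected or empty.
Suppose that the complement of its image contains a prime divisor $D$. Then
$D+F$ is an irreducible subset of $J\setminus J^\circ$ that contains $D$.
So $D+F=D$, which is impossible since $F$ generates $J$. Therefore the
image of $\mu$ has the same fundamental group as $J$. By
\cite[Lemma 1.5]{Nori}, a smooth surjective morphism of smooth varieties
with connected general fiber has an exact homotopy sequence on $\pi_1$. In
our case it reads
$$\pi_1((d+F)\cap J^\circ)\to\pi_1(F)\times\pi_1(J^\circ)\to\pi_1(J)\to1.$$
The monodromy of the pullback of $\VV$ to $F\times J^\circ$ thus factors
through $\pi_1(J)$. It is trivial on $\pi_1(F)$, and this group surjects
onto $\pi_1(J)$.
\end{proof}

From now on $X$ denotes a general fiber of $a:M\to J$.

\begin{thr}\label{thr:monodromy}
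The restriction $H^k(M)\to H^k(X)$ is surjective for $k\le2s-3$ and for
$k=3$.
\end{thr}
\begin{proof}
Let $J^\circ$ be the set of regular values of $a$ and let
$\VV=R^ka_*\QQ|_{J^\circ}$. By (W3) and Lemma \ref{lmm:translate}, we have
to show that $\VV$ is trivial on $(d+F)\cap J^\circ$ for general $d$.

The spaces $H(P)$ are the fibers of a projective morphism $H\to F$, which
is smooth by Lemmas \ref{lmm:regular} and \ref{lmm:irregular}. The sets
$B(P)$ form a closed subset $B\subset H$. For general $d\in J$, the variety
$$Z=\{(P,E,\CC f)\in H\mid a(E)-a(P)=d\}$$
is smooth and projective, and the fiber $\fM'_d$ of $a:\fM'\to J$ is a
smooth stack. Put $U=Z\setminus B$. For general $P\in F$, let $Z_P$ and
$U_P$ be the fibers of $Z$ and $U$ over $P$. Then $Z_P$ is a general fiber
of $H(P)\to J$. In particular, it is smooth and projective.

The map $H^k(Z_P)\to H^k(U_P)$ is injective. Indeed, by Proposition
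\ref{prp:codim}, the complement of $U_P$ has codimension at least $s-1$, so
(W2) applies if $k\le2s-3$. The remaining case is $k=3$ and $(s,r)=(2,1)$.
Here $Z_P$ is a threefold, and the desingularized divisorial components of
the complement have $H^1=0$ by Lemma \ref{lmm:seven}. So (W2) applies
again.

Taking cones gives a morphism $U\to\fM'_d$. By Proposition
\ref{prp:bundle}, its restriction identifies $U_P$ with an open substack of
a vector bundle over an open substack of $\fM'_d$. By (W1), the composition
$$W_kH^k(\fM'_d)\to W_kH^k(U)\to W_kH^k(U_P)$$
is surjective, and so is $H^k(Z)\to W_kH^k(U)$. Any class in $H^k(Z_P)$
therefore agrees on $U_P$ with a class from $H^k(Z)$. By the injectivity
proved above, $H^k(Z)\to H^k(Z_P)$ is surjective.

This means that the groups $H^k(Z_P)$ form a trivial local system on a
dense open subset of $F$. The variety $Z_P$ surjects onto
$a^{-1}(d+a(P))$, and pullback along a surjection of smooth projective
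varieties is injective. Hence $\VV$ is trivial on a dense open subset of
$(d+F)\cap J^\circ$, and so on all of it.
\end{proof}

Note that $N<3s^2$, so the theorem covers all $k\le2\sqrt{N/3}-3$.

\section{The Torelli theorem}\label{sec:torelli}
Let $\Lambda=H^3(X,\ZZ)/\mathrm{torsion}$. As $X$ is Fano, we have
$H^1(X,\ZZ)=0$.

\begin{lmm}\label{lmm:split}
The map $\ka_3$ sends $H^3(Y,\ZZ)$ isomorphically onto a direct summand of
$\Lambda$.
\end{lmm}
\begin{proof}
The cohomology of $Y$ is torsion free and its odd part lies in degree
three. So any $\gamma\in H^3(Y,\ZZ)$ is the Chern character of a class
$\tilde\gamma$ in the topological group $K^1(Y)$. The class
$\mathrm{pr}_{X!}(\tilde\gamma\cdot[\cE])\in K^1(X)$ has Chern character
$\mathrm{pr}_{X*}(\gamma\cdot\mathrm{td}_Y\cdot\ch\cE)$, and
$\gamma\cdot\mathrm{td}_Y=\gamma$. Its component of degree three is
$\ka_3(\gamma)$. For any class in $K^1$, this component is the pullback of
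a generator of the third integral cohomology of the infinite unitary
group. Hence $\ka_3(\gamma)\in\Lambda$.

Let $X=a^{-1}(c)$, let $v=v_1+v_2$ be the Farey decomposition and put
$$W=\{(E_1,E_2)\in M(v_1)\times M(v_2)\mid a(E_1)+a(E_2)=c\}.$$
Define $a_i:W\to J$ by $a_i=a(E_i)$. We claim that $a_1$, or equivalently
$a_2$, is surjective on $H_1(-,\ZZ)$. If $n(v)\ge4$, then one of the two
classes, say $v_j$, satisfies $|v_j|^2\ge7$. By Theorem \ref{thr:known}(3),
the projection of $W$ to the other factor is surjective with connected
fibers, and the claim follows from \eqref{eq:H1}. If $n(v)=3$, then
$v_1=\om$ and $v_2=\om+\om^2$. By Theorem \ref{thr:known}(2), the
projection $W\to M(v_1)\simeq F$ has connected fibers over its image, which
is either $F$ or the support of an ample divisor. The claim follows from
the Lefschetz theorem. Thus $a_1^*:H^1(J,\ZZ)\to H^1(W,\ZZ)$ has a left
inverse.

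By Lemma \ref{lmm:farey}, the spaces $\PP\Ext^1(E_2,E_1)$ form a
$\PP^{e-1}$-bundle $\pi:\mathbf P\to W$ with $e\ge2$, and the universal
extension of $\cE_2$ by $\cE_1\otimes\cO(1)$ defines a morphism
$u:\mathbf P\to X$. With $\xi=c_1(\cO(1))$, we have
$$u^*\ka_3(\gamma)=\ka_3^{\cE_1}(\gamma)+\ka_3^{\cE_2}(\gamma)
+\xi\,\ka_2^{\cE_1}(\gamma).$$
The homomorphism $\Lambda\to H^1(W,\ZZ)$,
$\alpha\mapsto\pi_*(\xi^{e-2}u^*\alpha)$, therefore sends $\ka_3(\gamma)$
to $\pm a_1^*\gamma$. So $\ka_3$ has a left inverse.
\end{proof}

\begin{thr}\label{thr:low}
The map $\ka_3:H^3(Y,\ZZ)\to\Lambda$ is an isomorphism of Hodge
structures, and $\Pic X=\ZZ K_X$.
\end{thr}
\begin{proof}
By Theorem \ref{thr:monodromy} and Lemma \ref{lmm:taut}, the classes
$\ka_3(\gamma)$ span $H^3(X)$. So $\ka_3$ is an isomorphism by Lemma
\ref{lmm:split}. It is induced by an algebraic class of codimension three
on $Y\times X$ and is therefore a morphism of Hodge structures.

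Since $X$ is Fano and $K_X$ is primitive, it remains to prove that
$b_2(X)=1$. By Lemma \ref{lmm:taut}, this holds whenever
$H^2(M)\to H^2(X)$ is surjective, in particular for $s\ge3$. Let
$(s,r)=(2,1)$ and assume that $b_2(X)\ge2$. By the first part, $X$ is a
Fano threefold with $b_3=10$. According to the classification of Mori and
Mukai \cite{MM}, it belongs to one of the families 2-7, 2-9, 2-11. In each
of them $b_2=2$, one extremal contraction is birational and the other is a
fibration. So the cubic form vanishes on exactly one of the two boundary
rays of the nef cone. The nef cone is locally constant in smooth families
of Fano manifolds \cite{Wis}, hence the monodromy fixes both rays and acts
trivially on $H^2(X)$. By (W3), the map $H^2(M)\to H^2(X)$ is surjective,
a contradiction.
\end{proof}

The lattice $\Lambda$ carries the intrinsic form
$$Q(\alpha,\beta)=\int_X\alpha\,\beta\,c_1(X)^{\dim X-3},$$
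which is nondegenerate by the hard Lefschetz theorem.

\begin{prp}\label{prp:polar}
The form $\ka_3^*Q$ is a nonzero multiple of the intersection form on
$H^3(Y,\ZZ)$.
\end{prp}
\begin{proof}
Let $\gamma_1,\dots,\gamma_{10}$ be a basis of $H^3(Y,\ZZ)$, oriented so
that $[X]=\prod_j\ka_2(\gamma_j)$ in $H^{10}(M)$. The normal bundle of $X$
is trivial, so
\begin{equation}\label{eq:Q}
Q(\ka_3(\gamma),\ka_3(\gamma'))=\int_M\ka_3(\gamma)\,\ka_3(\gamma')\,
c_1(M)^{N-7}\prod_{j=1}^{10}\ka_2(\gamma_j).
\end{equation}
Put $Y$ into a Lefschetz pencil of cubics. Over the curve of its smooth
members, the stability conditions of \cite{BLMS} exist in the family and
the spaces $M(v)$ form a proper relative moduli space
\cite[Theorem 21.24 and Section 26]{BLMNPS}. This space is smooth over the
curve, since $\Ext^2(E,E)=0$. Universal families exist locally on the curve
and \eqref{eq:Q} does not depend on their choice. So \eqref{eq:Q} is a
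monodromy invariant bilinear form on $H^3(Y)$. The monodromy of a Lefschetz
pencil acts absolutely irreducibly on this space (see \cite{Bea1}), and the
statement follows from Schur's lemma.
\end{proof}

\begin{thr}\label{thr:torelli}
Let $Y,Y'$ be smooth cubic threefolds and let $v,v'$ be primitive classes
whose moduli spaces have dimension greater than $5$. Let $X,X'$ be general
fibers of the corresponding Abel--Jacobi maps. If $X\simeq X'$, then
$Y\simeq Y'$.
\end{thr}
\begin{proof}
By Remark \ref{rmr:normal}, Theorem \ref{thr:low} and Proposition
\ref{prp:polar}, we get an isomorphism of Hodge structures
$H^3(Y,\ZZ)\simeq H^3(Y',\ZZ)$ that preserves the intersection forms up to
a scalar. Both forms are unimodular, so the scalar is $\pm1$. Both satisfy
the Hodge--Riemann relations, so it is $1$. Hence the principally polarized
intermediate Jacobians of $Y$ and $Y'$ are isomorphic, and $Y\simeq Y'$ by
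the Torelli theorem of Clemens and Griffiths \cite{CG}.
\end{proof}

\section{Stable cohomology}\label{sec:stable}
By Theorem \ref{thr:monodromy}, the cohomology of $X$ is tautological in
low degrees. In this section we show that there are no relations of low
degree.

Let $G$ be the graded vector space with a basis of symbols $p_i,q_i$
$(i\ge1)$ and $\ka_i(\gamma_j)$ $(i\ge2,\ 1\le j\le10)$, and let $R$ be the
free graded-commutative algebra on $G$. We give $R$ the usual coproduct
$\Delta$, for which $G$ is primitive. For a primitive class
$v=s\om+r\om^2$ with $s,r\ge0$, let $\fM(v)\simeq M(v)\times B\mathbb G_m$
be the stack of stable objects. Its tautological classes define a
homomorphism $R\to H^*(\fM(v))$, whose kernel we denote by $I_v$.

\begin{lmm}\label{lmm:linear}
We have $I_v\cap G=0$.
\end{lmm}
\begin{proof}
We have $H^*(\fM(v))=H^*(M(v))[\xi]$, and the universal object has Chern
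character $\ch\cE\cdot e^\xi$. In terms of the classes on $M(v)$, the
images of $\ka_i(\gamma)$ and of $xp_i+yq_i$ begin with
$$\ka_2(\gamma)\frac{\xi^{i-2}}{(i-2)!},\qquad
(xp_0+yq_0)\frac{\xi^i}{i!}+(xp_1+yq_1)\frac{\xi^{i-1}}{(i-1)!}$$
and continue with lower powers of $\xi$. The map $\ka_2$ is injective by
\eqref{eq:H1}. It remains to see that $h=p_0q_1-q_0p_1$ is nonzero in
$H^2(M(v))$.

Let $s,r\ge1$ and let $v=v_1+v_2$ be the Farey decomposition. By Lemmas
\ref{lmm:farey} and \ref{lmm:lines}, there are $E_i\in M(v_i)$ with
$\dim\Ext^1(E_2,E_1)\ge2$. A pencil of extensions gives a map
$\PP^1\to M(v)$, on which $h$ has degree $\ang{v,v_1}=-1$.

If $|v|=1$, we may apply a power of $\tau$ and assume that $v=1$. Then
$h=q_1$ and $\cE$ is the ideal sheaf of the universal line in $Y\times F$.
Suppose that $q_1=0$. As $c_1(\cE)=0$, we get $p_1=0$ as well, so the
component of $\ch_2\cE$ in $H^2(Y)\otimes H^2(F)$ vanishes. But its pairing
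with the class of a line $\ell$ is, up to sign, the class of the curve of
lines meeting $\ell$, which is nonzero.
\end{proof}

\begin{prp}\label{prp:free}
If $d\ge2$ and $n(v)\ge d^2$, then $I_v$ is zero in degrees at most $d$.
\end{prp}
\begin{proof}
Let $w=w_1+w_2$ be the Farey decomposition of a class with $n(w)>d$. By
Lemma \ref{lmm:farey}, the stack of nonsplit extensions maps to $\fM(w)$
and is the complement of the zero section in a vector bundle of rank
$e\ge d$ over $\fM(w_1)\times\fM(w_2)$. Pullback from the base of this
bundle is injective in degrees less than $2e$. As the Chern character is
additive, we get
$$\Delta(I_w)\subset I_{w_1}\otimes R+R\otimes I_{w_2}
\qquad\text{in degrees at most }d.$$

Starting with $v$ and decomposing repeatedly, we arrive at
$v=u_1+\dots+u_m$ with $n(u_j)\le d$ for all $j$. In particular, $m\ge d$.
Let $x\in I_v$ be a nonzero homogeneous element of degree at most $d$. Then
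its iterated coproduct $\Delta^{(m)}x\in R^{\otimes m}$ vanishes in
$\bigotimes_jR/I_{u_j}$.

Let $l$ be the largest number of factors in a monomial of $x$, so that
$1\le l\le d\le m$. By Lemma \ref{lmm:linear}, there are graded linear maps
$\theta_j:R\to G$ that vanish on $1$ and on $I_{u_j}$ and are the identity
on $G$. Apply $\theta_1,\dots,\theta_l$ to the first $l$ tensor factors of
$\Delta^{(m)}x$ and the counit to the others. The monomials with fewer than
$l$ factors contribute zero. The remaining ones form a nonzero element of
the graded symmetric power $S^lG$ and contribute its symmetrization in
$G^{\otimes l}$. The result is nonzero, a contradiction.
\end{proof}

\begin{thr}\label{thr:stable}
Let $v$ be a primitive class with $N=-\chi(v,v)\ge7$ and let $X$ be a
general fiber of $M(v)\to J$. In degrees $k\le N^{1/4}-10$, the ring
$H^*(X)$ coincides with the free graded-commutative algebra on one
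generator of degree $2$, two generators of degree $2i$ for every $i\ge2$,
and a copy of $H^3(Y)$ in degree $2i-1$ for every $i\ge2$.
\end{thr}
\begin{proof}
We may assume that $v$ is as in \eqref{eq:v}. Then
$$2s>n(v)\ge\sqrt N\ge(k+10)^2.$$
In particular $k\le2s-3$, so $H^k(X)$ is spanned by monomials in the classes
\eqref{eq:gens}, by Theorem \ref{thr:monodromy} and Lemma \ref{lmm:taut}.

Suppose that a polynomial $x$ of degree $k$ in these classes vanishes on
$X$. Then $x\prod_j\ka_2(\gamma_j)=\pm x\cdot[X]$ vanishes in
$H^{k+10}(M(v))$, and so on $\fM(v)$. The normalized classes, together with
the original class $p_1$, are obtained from the generators of $R$ by a
triangular change of variables. They are therefore free generators of $R$.
Proposition \ref{prp:free} with $d=k+10$ shows that
$x\prod_j\ka_2(\gamma_j)=0$ in $R$. As $x$ does not involve the classes
$\ka_2(\gamma_j)$, we get $x=0$.
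\end{proof}

The classes $p_i,q_i$ have Hodge type $(i,i)$, the map $\ka_{i+1}$ shifts
Hodge types by $(i-2,i-2)$, and $h^{2,1}(Y)=h^{1,2}(Y)=5$. This gives the
stable Hodge numbers.

\begin{crl}
In total degrees at most $N^{1/4}-10$, we have
$$\sum_{p,q}h^{p,q}(X)\,x^py^q=\frac1{1-xy}\prod_{i\ge2}
\frac{(1+x^iy^{i-1})^5(1+x^{i-1}y^i)^5}{(1-x^iy^i)^2}.$$
\end{crl}

\end{document}
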